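\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[british]{babel}

\title{A short proof of the classification of Leary--Minasyan groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\begin{abstract}
M.~Valiunas \cite{valiunas} determined when two commensurating HNN-extensions of finitely generated free abelian groups are isomorphic. We give a short proof of his theorem. It uses only the basic properties of a Bass--Serre tree and the Euclidean algorithm; in particular, no rigidity theorem for actions on trees is needed.
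\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n \geq 0$, a matrix $A \in GL_n(\Q)$ and a subgroup $L$ of finite index in $\Z^n \cap A^{-1}(\Z^n)$. The corresponding \emph{Leary--Minasyan group} is
\begin{equation} \label{eq:pres}
G(A,L) = \langle x_1,\ldots,x_n,t \mid [x_i,x_j]=1 \ (1 \leq i<j \leq n),\ t\bx^{\bv}t^{-1} = \bx^{A\bv} \ (\bv \in L) \rangle,
\end{equation}
where $\bx^{\bv} = x_1^{v_1} \cdots x_n^{v_n}$ and $[a,b] = aba^{-1}b^{-1}$.

Among these groups, I.~J.~Leary and A.~Minasyan \cite{leary-minasyan} found the first CAT(0) groups known not to be biautomatic. Taking $n=1$ gives the Baumslag--Solitar groups, which were classified by D.~I.~Moldavanskii \cite{moldavanskii}. The classification for all $n$, asked for in \cite[Question~12.3]{leary-minasyan}, is due to M.~Valiunas. To state it, we set
\[
P(\bu,C) = \begin{pmatrix} 1 & \mathbf{0}^T \\ \bu & C \end{pmatrix} \qquad \text{for } \bu \in \Z^{n-1} \text{ and } C \in GL_{n-1}(\Z).
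\]

\begin{thm}[M.~Valiunas {\cite[Theorem~1.1]{valiunas}}] \label{thm:main}
Two Leary--Minasyan groups $G(A,L)$ and $G(\ol A,\ol L)$, where $A \in GL_n(\Q)$ and $\ol A \in GL_{\ol n}(\Q)$, are isomorphic precisely when $n = \ol n$ and one or more of the following is true:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \label{it:gen} the pair $(\ol A,\ol L)$ equals $(BAB^{-1},BL)$ or $(BA^{-1}B^{-1},BAL)$ for some $B \in GL_n(\Z)$;
\item \label{it:metab} $\Z^n \in \{L,AL\}$ and $\Z^n \in \{\ol L,\ol A\,\ol L\}$, and for some $B \in GL_n(\Q)$ and $\varepsilon \in \{\pm1\}$ we have $\ol A = BA^\varepsilon B^{-1}$ and $\bigcup_{j \in \Z} A^j(\Z^n) = \bigcup_{j \in \Z} A^jB^{-1}(\Z^n)$;
\item \label{it:polyc} $L = AL = \ol L = \ol A\,\ol L = \Z^n$, and there are $\bu \in \Z^{n-1}$, a matrix $C \in GL_{n-1}(\Z)$ of finite order $m$, and an integer $q$ coprime to $m$, such that $A$ is conjugate to $P(\bu,C)$ and $\ol A$ is conjugate to $P(\bu,C^q)$ in $GL_n(\Z)$.
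\end{enumerate}
\end{thm}

The only earlier proof that we know of is the original one. It starts by computing centralisers from normal forms, in order to describe elliptic elements algebraically. For non-metabelian groups it then distinguishes three cases, according to whether $L$ and $AL$ are incomparable, equal or properly nested, and settles the first by M.~Forester's deformation and rigidity theorems \cite{forester}. Rigidity cannot cover all three cases, as it fails in the nested one \cite[Theorem~1]{levitt}. The deformation spaces that arise there have recently been used by N.~Andrew, S.~Hughes and M.~Valiunas \cite{ahv} to study outer automorphism groups.

The purpose of this note is to give a simpler proof. We compare the kernels of the two homomorphisms onto $\Z$ given by the exponent sums of the stable letters. These kernels are equal and non-abelian, equal and abelian, or distinct, and the three possibilities lead to \ref{it:gen}, \ref{it:metab} and \ref{it:polyc}, respectively. Two observations account for most of the saving.

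First, there is no need to show that the two Bass--Serre trees agree. If \emph{any} element of exponent sum $1$ conjugates $\bx^{\bv}$ into the base group, then $\bv \in L$ and the conjugate is $\bx^{A\bv}$ (Lemma~\ref{lem:conj}). Applied to the stable letter of the other presentation, this recovers $A$ and $L$ together. It replaces both Forester's theorems and the three cases above.

Second, the Euclidean algorithm can be run on a pair of group elements without changing their commutator (Lemma~\ref{lem:euclid}). This explains why the same vector $\bu$ appears twice in \ref{it:polyc}, and it replaces the commutator calculus of \cite[Lemma~5.1]{valiunas}.

\begin{rmk}
We prove every lemma that we use, but the individual ingredients have precedents. Lemma~\ref{lem:line} is the commensuration argument familiar from generalised Baumslag--Solitar groups (see \cite{forester}); an invariant axis is also used in \cite[\S2.4]{valiunas}. The centraliser in Lemma~\ref{lem:cent} is computed, for another purpose, in \cite[Lemma~3.1]{valiunas}. Lemma~\ref{lem:conj} is the form taken, for an abelian base group, by the classical description of conjugacy in HNN-extensions (see \cite[\S IV.2]{lyndon-schupp}), and the invariance of the commutator in Lemma~\ref{lem:euclid} goes back to J.~Nielsen \cite{nielsen}. Lemma~\ref{lem:asc} and Section~\ref{sec:metab} are essentially as in \cite[\S4]{valiunas}. In Section~\ref{sec:polyc}, the subgroup $E$, the homomorphism $\chi$ and the idea of matching two commutators come from \cite[\S5]{valiunas}.
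\end{rmk}

Section~\ref{sec:prelim} fixes notation and divides the problem into cases. Sections \ref{sec:large}, \ref{sec:metab} and \ref{sec:polyc} deal with conditions \ref{it:gen}, \ref{it:metab} and \ref{it:polyc}, in this order, and Section~\ref{sec:proof} puts them together.

\section{Preliminaries and division into cases} \label{sec:prelim}

\subsection{HNN-extensions and semidirect products}

The group $G = G(A,L)$ is an HNN-extension of $H = \langle x_1,\ldots,x_n \rangle \cong \Z^n$. We regard $L$ and $AL$ as subgroups of $H$ via $\bv \mapsto \bx^{\bv}$. Let $\psi\colon G \to \Z$ be the homomorphism with $\psi(H) = 0$ and $\psi(t) = 1$. Its kernel $K$ is the normal closure of $H$, and $G = K \rtimes \langle t \rangle$. We call the splitting \emph{ascending} if $L = H$ or $AL = H$.

\begin{lem} \label{lem:asc}
If the splitting is ascending, then $M(A) := \bigcup_{j \in \Z} A^j(\Z^n)$ is a subgroup of $\Q^n$, and there is an isomorphism $K \to M(A)$ under which conjugation by $t$ becomes multiplication by $A$. In particular, $K$ is abelian.
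\end{lem}

\begin{proof}
The subgroups $t^jHt^{-j}$ form a chain, so their union is a subgroup. It contains $H$ and is normalised by $t$, so it equals $K$. The relations in \eqref{eq:pres} hold in $\Q^n \rtimes_A \langle t \rangle$, so $\bx^{\bv} \mapsto \bv$ and $t \mapsto t$ define a homomorphism from $G$ to this group. It maps each $t^jHt^{-j}$ isomorphically onto $A^j(\Z^n)$, and hence restricts to the required isomorphism.
\end{proof}

\subsection{Actions on trees}

We use two standard facts; see \cite[\S I.5 and \S I.6.4]{serre}.

\begin{enumerate}[label=\textup{(T\arabic*)}]
\item \label{it:tree} We have $H \cap t^{-1}Ht = L$ and $H \cap tHt^{-1} = AL$. The cosets $gH$ are the vertices of a tree $T$, the \emph{Bass--Serre tree}, on which $G$ acts by left multiplication and without inversions. The neighbours of $gH$ are the vertices $gkt^{\pm1}H$ with $k \in H$. Thus each edge at the vertex $H$ has stabiliser $L$ or $AL$, and each vertex has degree $[H:L]+[H:AL] < \infty$.
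\item \label{it:axis} An element $g \in G$ fixing no vertex of $T$ is called \emph{hyperbolic}. Such an element preserves exactly one line in $T$, its \emph{axis}, and translates it non-trivially. The non-zero powers of $g$ are hyperbolic with the same axis.
\end{enumerate}

\subsection{Two splittings of one group} \label{ssec:two}

Given an isomorphism $G(A,L) \cong G(\ol A,\ol L)$, we use it to identify the two groups, and speak of \emph{two splittings} of one group $G$. The objects attached to the second splitting are written $\ol{\bx}$, $\ol t$, $\ol H$, $\ol\psi$, $\ol K$ and $\ol T$. Conjugating all of $\ol x_1,\ldots,\ol x_{\ol n},\ol t$ by one element of $G$ changes none of $\ol A$, $\ol L$ and $\ol\psi$. Note that $K = \ol K$ if and only if $\ol\psi = \pm\psi$.

\begin{lem} \label{lem:line}
If some $h \in H$ is hyperbolic on $\ol T$, then $\ol L = \ol A\,\ol L = \ol H$.
\end{lem}

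\begin{proof}
Let $\ell \subseteq \ol T$ be the axis of $h$, and let $g \in G$. Since $ghg^{-1}$ fixes a vertex of the locally finite tree $T$, its orbits on the vertices of $T$ are finite. So for some $j \geq 1$ the element $gh^jg^{-1}$ fixes the vertex $H$, that is, lies in $H$. It then commutes with $h$, and therefore preserves $\ell$. But it is hyperbolic on $\ol T$ with axis $g\ell$, so $g\ell = \ell$ by \ref{it:axis}. As $G$ is transitive on the vertices of $\ol T$, we get $\ol T = \ell$. Hence $[\ol H:\ol L]+[\ol H:\ol A\,\ol L] = 2$ by \ref{it:tree}.
\end{proof}

\begin{cor} \label{cor:distinct}
If $K \neq \ol K$, then $\ol\psi(H) \neq 0$, $L = AL = H = K$ and $\ol L = \ol A\,\ol L = \ol H = \ol K$.
\end{cor}

\begin{proof}
If $\ol\psi$ vanished on $H$, it would be a non-zero multiple of $\psi$, giving $K = \ol K$. So $\ol\psi(h) \neq 0$ for some $h \in H$. This element lies in no conjugate of $\ol H$, so it is hyperbolic on $\ol T$. Lemma~\ref{lem:line} gives $\ol L = \ol A\,\ol L = \ol H$; thus $\ol H$ is normal, and equals $\ol K$. The remaining equalities follow by symmetry.
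\end{proof}

\section{Non-metabelian groups} \label{sec:large}

We now show that a non-ascending splitting can be read off from the group. The first lemma will give $H$, and the second will give $A$ and $L$.

\begin{lem} \label{lem:cent}
If the splitting is not ascending, then $H = C_G(h)$ for some $h \in H$. Moreover, $H$ is a maximal abelian subgroup of $G$, and $K$ is not abelian.
\end{lem}

\begin{proof}
No group is a union of two proper subgroups, so there is $h \in H \setminus (L \cup AL)$. By \ref{it:tree}, $h$ fixes no edge at the vertex $H$, which is therefore its only fixed vertex. Hence $C_G(h)$ fixes this vertex, and $C_G(h) = H$. In particular, every abelian subgroup containing $h$ lies in $H$. As $h \in K$ and $tht^{-1} \in K \setminus H$, the group $K$ is not abelian.
\end{proof}

\begin{lem} \label{lem:conj}
If $g \in G$ and both $h$ and $ghg^{-1}$ lie in $H$, then $ghg^{-1} = t^{\psi(g)}ht^{-\psi(g)}$. In particular, if $\psi(g) = 1$ and $g\bx^{\bv}g^{-1} \in H$, then $\bv \in L$ and $g\bx^{\bv}g^{-1} = \bx^{A\bv}$.
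\end{lem}

\begin{proof}
The element $h$ fixes the vertices $H$ and $g^{-1}H$, and so the geodesic between them. We use induction on the length of this geodesic. If it is zero, then $g \in H$ and both sides equal $h$. Otherwise, the vertex next to $g^{-1}H$ on the geodesic is $f^{-1}H$, where $f^{-1} = g^{-1}kt^\varepsilon$ for some $k \in H$ and $\varepsilon \in \{\pm1\}$. Since $h$ fixes this vertex, $fhf^{-1} \in H$ and the induction hypothesis applies to $f$. Now $k$ commutes with $ghg^{-1} \in H$, and $k^{-1}g = t^\varepsilon f$, so
\[
ghg^{-1} = k^{-1}ghg^{-1}k = t^\varepsilon fhf^{-1}t^{-\varepsilon} = t^{\varepsilon+\psi(f)}ht^{-\varepsilon-\psi(f)} = t^{\psi(g)}ht^{-\psi(g)}.
\]
The last assertion follows because $H \cap t^{-1}Ht = L$.
\end{proof}

\begin{prop} \label{prop:large}
Given two splittings of $G$ such that $K = \ol K$ is not abelian, we have $n = \ol n$ and condition~\ref{it:gen} holds.
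\end{prop}

\begin{proof}
By Lemma~\ref{lem:asc}, neither splitting is ascending, so Lemma~\ref{lem:cent} applies to both. Choose $h \in H$ with $C_G(h) = H$. By Lemma~\ref{lem:line}, $h$ fixes a vertex of $\ol T$; after conjugating the second splitting, we may assume that $h \in \ol H$. Then $\ol H \leq C_G(h) = H$, and so $\ol H = H$ because $\ol H$ is maximal abelian. Thus $n = \ol n$, and there is $B \in GL_n(\Z)$ with $\bx^{\bv} = \ol{\bx}^{B\bv}$ for all $\bv \in \Z^n$.

Suppose that $\ol\psi = \psi$. For $\bv \in L$ we have $t\,\ol{\bx}^{B\bv}t^{-1} = \ol{\bx}^{BA\bv} \in \ol H$. Lemma~\ref{lem:conj}, applied to the second splitting with $g = t$, gives $B\bv \in \ol L$ and $BA\bv = \ol AB\bv$. Hence $BL \subseteq \ol L$ and, as $L$ spans $\Q^n$, also $\ol A = BAB^{-1}$. Exchanging the two splittings gives $B^{-1}\ol L \subseteq L$, so $\ol L = BL$.

If $\ol\psi = -\psi$, we take $t^{-1}$ as the stable letter of the first splitting. This replaces $(A,L,\psi)$ by $(A^{-1},AL,-\psi)$, and the previous paragraph gives $(\ol A,\ol L) = (BA^{-1}B^{-1},BAL)$.
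\end{proof}

\section{Metabelian groups} \label{sec:metab}

For ascending splittings, finding an isomorphism that matches the two kernels is a matter of linear algebra.

\begin{prop} \label{prop:metab}
Suppose that the splittings of $G(A,L)$ and $G(\ol A,\ol L)$ are both ascending. There is an isomorphism $G(A,L) \to G(\ol A,\ol L)$ taking $K$ onto $\ol K$ if and only if $n = \ol n$ and condition~\ref{it:metab} holds.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:asc}, we may write the two groups as $M(A) \rtimes \langle t \rangle$ and $M(\ol A) \rtimes \langle \ol t \rangle$. An isomorphism as in the statement sends $t$ into $\ol t^{\,\varepsilon}M(\ol A)$ for some $\varepsilon \in \{\pm1\}$. So it restricts to an isomorphism $\beta\colon M(A) \to M(\ol A)$ with $\beta A = \ol A^{\varepsilon}\beta$. Conversely, any such $\beta$ extends to an isomorphism of the semidirect products by $t \mapsto \ol t^{\,\varepsilon}$.

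Since $M(A) \otimes \Q = \Q^n$ and $M(\ol A) \otimes \Q = \Q^{\ol n}$, such a $\beta$ exists if and only if $n = \ol n$ and some $B \in GL_n(\Q)$ satisfies $\ol A = BA^\varepsilon B^{-1}$ and $M(A) = B^{-1}M(\ol A)$. The first of these equations gives $B^{-1}M(\ol A) = \bigcup_{j \in \Z} A^jB^{-1}(\Z^n)$, so together they amount to condition~\ref{it:metab}.
\end{proof}

\section{Polycyclic groups} \label{sec:polyc}

If $A \in GL_n(\Z)$, then $G(A,\Z^n) = H \rtimes \langle t \rangle$. We find the other decompositions of this kind by a single computation, Lemma~\ref{lem:fibre}, which gives both the necessity and the sufficiency of \ref{it:polyc}.

\begin{lem} \label{lem:euclid}
Let $\chi\colon G \to \Z$ be a homomorphism, and let $t,h \in G$ have coprime images under $\chi$. Then there are $s,k \in G$ such that
\[
\langle s,k \rangle = \langle t,h \rangle, \qquad [s,k] = [t,h], \qquad \chi(s) = 1, \qquad \chi(k) = 0.
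\]
\end{lem}

\begin{proof}
The moves $(a,b) \mapsto (ab^{\pm1},b)$ and $(a,b) \mapsto (a,ba^{\pm1})$ change neither $\langle a,b \rangle$ nor $[a,b]$. They act on $(\chi(a),\chi(b))$ by the elementary matrices, which generate $SL_2(\Z)$. So some sequence of moves takes the coprime pair $(\chi(t),\chi(h))$ to $(1,0)$.
\end{proof}

Suppose that $G = H \rtimes \langle t \rangle$, and that conjugation by $t$ has matrix $P(\bu,C)$ in a basis $h,e_1,\ldots,e_{n-1}$ of $H$. Then $E = \langle e_1,\ldots,e_{n-1} \rangle$ is normal in $G$, and $[t,h]$ is the element of $E$ with coordinates $\bu$. The quotient $G/E$ is free abelian with basis $tE,hE$, and each element of $t^jH$ acts on $E$ by the matrix $C^j$.

\begin{lem} \label{lem:fibre}
In this setting, let $d,q,r$ be integers with $qr \equiv 1 \pmod d$, and define $\chi\colon G \to \Z$ by $\chi(t) = r$, $\chi(h) = d$ and $\chi(E) = 0$. Then $\ker\chi$ is abelian if and only if $C^d = I$. In that case $\ker\chi \cong \Z^n$, and it has a basis in which conjugation by any element of $\chi^{-1}(1)$ has matrix $P(\bu,C^q)$.
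\end{lem}

\begin{proof}
Take $s$ and $k$ from Lemma~\ref{lem:euclid}. The cosets $sE,kE$ generate $G/E \cong \Z^2$, so they form a basis; hence $\ker\chi = E \rtimes \langle k \rangle$, with $k$ of infinite order. As $t^dh^{-r}E$ also generates $(\ker\chi)/E$, we have $k \in t^{\pm d}H$. So $k$ acts on $E$ by $C^{\pm d}$, which proves the first assertion.

Now suppose that $C^d = I$, so that $\ker\chi$ is free abelian with basis $k,e_1,\ldots,e_{n-1}$. Write $sE = t^ah^bE$. Then $ar+bd = 1$, so $a \equiv q \pmod d$ and $s$ acts on $E$ by $C^a = C^q$. Moreover, $sks^{-1} = [s,k]k = [t,h]k$. Thus conjugation by $s$ has matrix $P(\bu,C^q)$. All elements of $\chi^{-1}(1) = s\ker\chi$ act on the abelian group $\ker\chi$ in the same way.
\end{proof}

\begin{prop} \label{prop:polyc}
Given two splittings of $G$ with $K \neq \ol K$, we have $n = \ol n$ and condition~\ref{it:polyc} holds. Conversely, if $n = \ol n$ and \ref{it:polyc} holds, then $G(A,L) \cong G(\ol A,\ol L)$.
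\end{prop}

\begin{proof}
Suppose that $K \neq \ol K$. By Corollary~\ref{cor:distinct}, we have $L = AL = H = \ker\psi$ and $\ol L = \ol A\,\ol L = \ol H = \ker\ol\psi$, and the subgroup $E = H \cap \ol H$ satisfies $H/E \cong \ol\psi(H) \cong \Z$. So a basis $e_1,\ldots,e_{n-1}$ of $E$ extends to a basis $h,e_1,\ldots,e_{n-1}$ of $H$. Since $E$ contains all commutators in $G$, conjugation by $t$ has a matrix of the form $P(\bu,C)$ in this basis, and this matrix is conjugate to $A$ in $GL_n(\Z)$.

The integers $r = \ol\psi(t)$ and $d = \ol\psi(h) \neq 0$ are coprime, as $\ol\psi$ is onto. Choose $q$ with $qr \equiv 1 \pmod d$, and apply Lemma~\ref{lem:fibre} to $\chi = \ol\psi$, whose kernel $\ol H$ is abelian. We find that $C^d = I$, that $\ol n = n$, and that $\ol A$ is conjugate to $P(\bu,C^q)$ in $GL_n(\Z)$. The order of $C$ divides $d$, so it is finite and coprime to $q$. This is condition~\ref{it:polyc}.

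Conversely, assume \ref{it:polyc} and let $G = G(A,\Z^n)$. Choose a basis of $H$ in which $t$ acts by $P(\bu,C)$, and an integer $r$ with $qr \equiv 1 \pmod m$. Lemma~\ref{lem:fibre} with $d = m$ gives $G = \ker\chi \rtimes \langle s \rangle$, where $\chi(s) = 1$ and $s$ acts on $\ker\chi \cong \Z^n$ by $P(\bu,C^q)$. In a suitable basis, then, $s$ acts by $\ol A$. Hence $G \cong G(\ol A,\Z^n)$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}} \label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n = \ol n$. Under condition~\ref{it:gen}, send $\bx^{\bv} \mapsto \ol{\bx}^{B\bv}$, and send $t$ to $\ol t$ in the first alternative and to $\ol t^{\,-1}$ in the second. By \eqref{eq:pres}, this assignment and its inverse respect the defining relations, so $G(A,L) \cong G(\ol A,\ol L)$. Under conditions \ref{it:metab} and \ref{it:polyc}, the groups are isomorphic by Propositions \ref{prop:metab} and \ref{prop:polyc}, respectively.

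Now let the groups be isomorphic, and identify them as in Section~\ref{ssec:two}. If $K = \ol K$ is not abelian, then Proposition~\ref{prop:large} gives $n = \ol n$ and \ref{it:gen}. If $K = \ol K$ is abelian, then both splittings are ascending by Lemma~\ref{lem:cent}, and Proposition~\ref{prop:metab} gives $n = \ol n$ and \ref{it:metab}. If $K \neq \ol K$, then Proposition~\ref{prop:polyc} gives $n = \ol n$ and \ref{it:polyc}.
\end{proof}

\end{document}
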